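\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}

\title{A short proof of unique continuation for polyharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Montaldo, Oniciuc and Ratto proved that two $k$-harmonic maps on a
connected Riemannian manifold are equal as soon as they agree on an open set.
We give a short proof. The map and the iterated Laplacians of its tension field
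solve a closed semilinear system of second order, so the theorem follows from
the mean value inequality and Aronszajn's theorem. The same system gives their
two companion results, one of them with an arbitrary closed totally geodesic
submanifold in place of the equator of a sphere. In a separate section we extend
unique continuation to the Eells--Sampson functionals of every order.
\end{abstract}

\maketitle

\section{Introduction and results}

A smooth map $\varphi\colon(M^m,g)\to(N^n,h)$ between Riemannian manifolds is
\emph{harmonic} when it is stationary for the energy
$\frac12\int_M|d\varphi|^2\,dV$. This happens exactly when its \emph{tension field}
\[
\tau(\varphi)=\tr_g\nabla d\varphi
\]
is zero (see \cite{EL}). Replacing $d\varphi$ by $\tau(\varphi)$ in the energy leads
to \emph{biharmonic maps} \cite{Jiang}, and one can go on to any order. Let
$\bar\nabla$ and $\bar\Delta$ be the connection and the rough Laplacian of
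$\varphi^{-1}TN$, and put
\[
u_a:=\bar\Delta^a\tau(\varphi),\qquad a=0,1,2,\ldots
\]
For $k\geq2$, a \emph{$k$-harmonic map}, or \emph{polyharmonic map of order $k$}, is a
critical point, under compactly supported variations, of the functional $E_k$ given by
\[
E_{2s}(\varphi)=\frac12\int_M|u_{s-1}|^2\,dV,\qquad
E_{2s+1}(\varphi)=\frac12\int_M|\bar\nabla u_{s-1}|^2\,dV .
\]
By the first variation formula of Wang \cite{Wang} and Maeta \cite{Maeta1,Maeta2},
$\varphi$ is $k$-harmonic if and only if
\begin{equation}\label{EL}
\bar\Delta u_{k-2}=R\big(u_{k-2},d\varphi(e_j)\big)d\varphi(e_j)
+\sum_{\substack{b+c=k-3\\ b,c\geq0}}R\big(\bar\nabla_{e_j}u_b,u_c\big)d\varphi(e_j).
\end{equation}
Here $R$ is the curvature tensor of $N$ and $\{e_j\}$ is a local orthonormal frame on
$M$. The equation is usually displayed separately for even and odd $k$, as in
\cite[Section~1]{BMOR}. Both versions become \eqref{EL} on using $R(X,Y)=-R(Y,X)$.

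This note is about \emph{unique continuation} for \eqref{EL}. The subject goes back to
Sampson \cite{Sampson}, who treated harmonic maps. Branding and Oniciuc \cite{BO}
dealt with $k=2$, and Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} with
$k\geq3$. Throughout, $M$ is connected, manifolds have no boundary, and all data are
smooth. Neither $M$ nor $N$ needs to be compact or complete.

The first two statements below are Theorems~1.1 and~1.2 of \cite{BMOR}, in the strong
form indicated in Remark~2.2 of that paper.

\begin{Theorem}\label{thm-harmonic}
Let $k\geq2$. A $k$-harmonic map $\varphi\colon M\to N$ whose tension field vanishes on
a non-empty open set, or just to infinite order at one point, is harmonic.
\end{Theorem}

The main theorem compares two solutions.

\begin{Theorem}\label{thm-main}
Let $k\geq2$. Two $k$-harmonic maps $\varphi,\tilde\varphi\colon M\to N$ which agree on a
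non-empty open set, or just to infinite order at one point, are equal.
\end{Theorem}

The third statement is due to Sampson \cite[Theorem~6]{Sampson} for harmonic maps and
to Branding and Oniciuc \cite{BO} for $k=2$. For $k\geq3$ it is proved in
\cite[Theorem~1.3]{BMOR} when $P$ is the equator of $N=\s^n$.

\begin{Theorem}\label{thm-geodesic}
Let $k\geq2$, and let $P$ be a totally geodesic embedded submanifold of $N$ which is a
closed subset. If a $k$-harmonic map $\varphi\colon M\to N$ sends a non-empty open set
into $P$, then $\varphi(M)\subset P$.
\end{Theorem}

Our purpose is to prove Theorem~\ref{thm-main} with almost no computation. As in
\cite{Sampson,BO,BMOR}, we apply Aronszajn's theorem to the difference of two solutions
of a second order system. The use of the fields $u_a$ as unknowns, and the substitution
of the tension field for $\Delta\varphi$, are taken from \cite{BMOR}. The system in that
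paper has the $kn+(k-1)mn$ unknowns
\[
\varphi,\ d\varphi,\ u_0,\ du_0,\ \ldots,\ u_{k-3},\ du_{k-3},\ u_{k-2},
\]
and the required inequality is obtained term by term in six lemmas. What we add is the
observation that \emph{none of the differentials is needed}: the system already closes
on the $kn$ unknowns $\varphi,u_0,\ldots,u_{k-2}$. Hence no equation has to be
differentiated, and no derivative has to be commuted with the Laplacian. Once the system
is written as $\Delta\Phi=F(x,\Phi,\partial\Phi)$, all the estimates reduce to the fact
that a smooth function is Lipschitz on compact sets, just as for harmonic maps. The whole
argument consists of Lemma~\ref{lem-system} and the proof of Theorem~\ref{thm-main}. It
quotes only \eqref{EL} and Aronszajn's theorem.

A different family of higher order energies,
\begin{equation}\label{ES}
E_k^{ES}(\varphi)=\frac12\int_M|(d+d^*)^k\varphi|^2\,dV,
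\end{equation}
was suggested by Eells and Sampson \cite{ES} and studied in \cite{BMOR-energy}. It agrees
with $E_k$ for $k=2,3$. The analogues of Theorems~\ref{thm-harmonic} and~\ref{thm-main}
for \eqref{ES} are obtained in \cite[Section~3]{BMOR} for $k=4$, and higher orders are not
treated there. In Section~\ref{sec-ES}, which is not used for the theorems above, we prove
them for every $k$.

Our sign conventions are those of \cite{BMOR}:
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $\bar\Delta=-\tr_g\bar\nabla^2$, and
$\Delta=-\tr_g\nabla^2$ on functions. Repeated indices $i,j$ are summed from $1$ to $m$.
In coordinates, $\Delta$ acts on vector-valued functions component by component,
$\partial_i=\partial/\partial x^i$, and $\partial w$ is the list of all first partial
derivatives of $w$.

\section{Proofs of the main results}

The analytic input is Aronszajn's theorem in its version for systems
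\cite[Remark~3, p.~248]{Aronszajn}. We need the following case.

\begin{Theorem}[Aronszajn]\label{thm-aronszajn}
Let $\Delta$ be the Laplace--Beltrami operator of a smooth metric on an open ball
$B\subset\R^m$. Suppose that a smooth function $w\colon B\to\R^q$ satisfies
\begin{equation}\label{ineq}
|\Delta w|\leq C\big(|w|+|\partial w|\big)
\end{equation}
for some constant $C$, and vanishes to infinite order at a point of $B$. Then $w=0$ on $B$.
\end{Theorem}

\begin{Remark}
Harmonic functions are $k$-harmonic maps into $\R$. So Theorem~\ref{thm-main} contains
unique continuation for the Laplacian of an arbitrary smooth metric, and any proof must
include an ingredient of this kind.
\end{Remark}

We work in a chart of $M$ with image $D\subset\R^m$ and a chart of $N$ whose image is all
of $\R^n$. Such charts exist around every point, since a ball is diffeomorphic to $\R^n$.
If $\varphi$ sends the first chart into the second, then $\varphi$ and the sections of
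$\varphi^{-1}TN$ become functions $D\to\R^n$. We write $\Gamma(\xi,\eta)$ for the symmetric
bilinear map defined by the Christoffel symbols of $N$, and $\Gamma'(\zeta;\xi,\eta)$ for
its derivative in the direction $\zeta$. These maps and $R$ are evaluated at the point
$\varphi(x)$. Since $\bar\nabla_i\sigma=\partial_i\sigma+\Gamma(\partial_i\varphi,\sigma)$,
the product rule gives the standard formulas
\begin{align}
\tau(\varphi)&=-\Delta\varphi+H,\label{tau}\\
\bar\Delta\sigma&=\Delta\sigma+\Gamma(\Delta\varphi,\sigma)-Q(\sigma),\label{rough}
\end{align}
where
\begin{align*}
H&=g^{ij}\,\Gamma(\partial_i\varphi,\partial_j\varphi),\\
Q(\sigma)&=g^{ij}\big[\,2\Gamma(\partial_i\varphi,\partial_j\sigma)
+\Gamma'(\partial_i\varphi;\partial_j\varphi,\sigma)
+\Gamma\big(\partial_i\varphi,\Gamma(\partial_j\varphi,\sigma)\big)\big].
\end{align*}
The point to retain is that $H$ and $Q(\sigma)$ contain no second derivatives.

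\begin{Lemma}\label{lem-system}
There is a smooth map $F\colon D\times\R^{kn}\times\R^{mkn}\to\R^{kn}$, depending only on
$k$, the metrics and the charts, such that for every $k$-harmonic map $\varphi$ the function
$\Phi=(\varphi,u_0,\ldots,u_{k-2})$ satisfies
\begin{equation}\label{system}
\Delta\Phi=F(x,\Phi,\partial\Phi).
\end{equation}
\end{Lemma}

\begin{proof}
Solve \eqref{tau} for $\Delta\varphi$, and insert the result in \eqref{rough} with
$\sigma=u_a$. This gives
\begin{align}
\Delta\varphi&=H-u_0,\label{row-phi}\\
\Delta u_a&=u_{a+1}-\Gamma(H-u_0,u_a)+Q(u_a),\qquad 0\leq a\leq k-2.\label{row-u}
\end{align}
The right-hand sides involve only $x$, $\Phi$ and $\partial\Phi$, except for the term
$u_{k-1}$ in the last equation. For that term we substitute \eqref{EL}, which reads
\begin{equation}\label{row-last}
u_{k-1}=g^{ij}\Big[R(u_{k-2},\partial_i\varphi)\partial_j\varphi
+\sum_{b+c=k-3}R\big(\partial_iu_b+\Gamma(\partial_i\varphi,u_b),u_c\big)\partial_j\varphi\Big].
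\end{equation}
Now every right-hand side is a polynomial in $u_0,\ldots,u_{k-2}$ and $\partial\Phi$ whose
coefficients are smooth functions of $(x,\varphi)\in D\times\R^n$.
\end{proof}

In the proofs, $B$ denotes an open ball with $\overline B\subset D$, centred at the point $p$
under consideration.

\begin{proof}[Proof of Theorem~\ref{thm-harmonic}]
The set $Z$ of points where $\tau(\varphi)$ vanishes to infinite order is closed and
non-empty. Take charts around $p\in Z$ and $\varphi(p)$. Then $w=(u_0,\ldots,u_{k-2})$
vanishes to infinite order at $p$. Each term on the right of \eqref{row-u} and
\eqref{row-last} has a factor taken from $w$ or $\partial w$, and its other factors are
bounded on $B$. So \eqref{ineq} holds, and $w=0$ on $B$ by Theorem~\ref{thm-aronszajn}.
Thus $Z$ is also open, and $Z=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Z$ be the set of points where $\varphi$ and $\tilde\varphi$ agree to infinite order,
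that is, have the same value and the same partial derivatives of all orders in local charts.
It is non-empty by assumption and closed by continuity.

Let $p\in Z$. As $\varphi(p)=\tilde\varphi(p)$, one pair of charts serves for both maps
near $p$. Lemma~\ref{lem-system} gives two solutions $\Phi$, $\tilde\Phi$ of the same system
\eqref{system}, and $w=\Phi-\tilde\Phi$ vanishes to infinite order at $p$. On $\overline B$,
the values of $(\Phi,\partial\Phi)$ and $(\tilde\Phi,\partial\tilde\Phi)$ lie in some closed
Euclidean ball $K$. The derivative of $F$ is bounded on $\overline B\times K$, so the mean
value inequality gives
\begin{equation}\label{lipschitz}
|\Delta w|=\big|F(x,\Phi,\partial\Phi)-F(x,\tilde\Phi,\partial\tilde\Phi)\big|
\leq C\big(|w|+|\partial w|\big)\qquad\text{on }B.
\end{equation}
By Theorem~\ref{thm-aronszajn}, $w=0$ on $B$. In particular $\varphi=\tilde\varphi$ on $B$.
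Hence $Z$ is open, and $Z=M$ because $M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-geodesic}]
As in the harmonic case, we estimate the components transverse to $P$. Let $Z$ be the
interior of $\varphi^{-1}(P)$. It suffices to show that $Z$ is closed, so let
$p\in\overline Z$. Then $\varphi(p)\in P$, and we can choose the chart of $N$ so that $P$
corresponds to a linear subspace $W\subset\R^n$.

Since $P$ is totally geodesic, at points of $W$ the map $\Gamma$ sends arguments in $W$ to
$W$. Differentiating along $W$ shows the same for $\Gamma'$, and therefore for
\[
R(\xi,\eta)\zeta=\Gamma'(\xi;\eta,\zeta)-\Gamma'(\eta;\xi,\zeta)
+\Gamma(\xi,\Gamma(\eta,\zeta))-\Gamma(\eta,\Gamma(\xi,\zeta)).
\]
Let $\pi$ be the orthogonal projection of $\R^{kn}$ onto $W^k$, and put $w=\Phi-\pi\Phi$.
By \eqref{tau} and \eqref{rough}, $w=0$ on the non-empty open set $Z\cap B$. By
\eqref{row-phi}--\eqref{row-last}, $F(x,\pi\Phi,\partial(\pi\Phi))$ lies in $W^k$.
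Consequently
\[
\Delta w=(1-\pi)\big[F(x,\Phi,\partial\Phi)-F(x,\pi\Phi,\partial(\pi\Phi))\big],
\]
and \eqref{ineq} follows as in \eqref{lipschitz}. So $w=0$ on $B$, which gives
$\varphi(B)\subset P$ and $p\in Z$.
\end{proof}

\begin{Remark}
For the equator of $\s^n$ the usual reflection trick is quicker still. Let $\rho$ be the
reflection in the equator. It is an isometry, so $\rho\circ\varphi$ is $k$-harmonic. This map
agrees with $\varphi$ on an open set, hence everywhere by Theorem~\ref{thm-main}. Thus
$\varphi$ takes its values in the fixed point set of $\rho$.
\end{Remark}

\section{Unique continuation for ES-$k$-harmonic maps}\label{sec-ES}

A critical point of \eqref{ES} under compactly supported variations is called an
\emph{ES-$k$-harmonic map}. For $k=4$ the next two results are Theorems~3.1 and~3.2 of
\cite{BMOR}. We are not aware of an earlier proof for $k\geq5$.

\begin{Theorem}\label{thm-ES-harmonic}
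For every $k\geq2$, Theorem~\ref{thm-harmonic} holds for ES-$k$-harmonic maps.
\end{Theorem}

\begin{Theorem}\label{thm-ES-main}
For every $k\geq2$, Theorem~\ref{thm-main} holds for ES-$k$-harmonic maps.
\end{Theorem}

Here we do add derivatives to the list of unknowns, following \cite{BO,BMOR}. To avoid
expanding the equation, we keep track of its terms by counting $\Delta$ as a single
derivative. For unique continuation results on powers and products of second order operators,
which we shall not need, see \cite{Protter,CK}.

On forms with values in $\varphi^{-1}TN$ we have the formally self-adjoint operator
\[
\cD=d+d^*=e_j\cdot\bar\nabla_{e_j},\qquad
X\cdot\omega:=X^\flat\wedge\omega-\iota_X\omega .
\]
Put $\omega_r=(d+d^*)^r\varphi$. Thus $\omega_1=d\varphi$, $\omega_2=-\tau(\varphi)$ and
$\omega_{r+1}=\cD\omega_r$. For a section $V$ of $\varphi^{-1}TN$, let
$K_V\omega=e_j\cdot R(V,d\varphi(e_j))\omega$, where $R$ acts on the values of $\omega$.

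\begin{Lemma}\label{lem-ES}
If $\varphi$ is ES-$k$-harmonic, then for every section $V$ of $\varphi^{-1}TN$ we have,
pointwise,
\begin{equation}\label{EL-ES}
\langle\omega_{2k},V\rangle=-\sum_{r=1}^{k-1}\langle\omega_{2k-1-r},K_V\omega_r\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
Consider a compactly supported variation with variation field $V$. At $t=0$ we have
$\bar\nabla_t\omega_1=\cD V$ and $\bar\nabla_t\cD-\cD\bar\nabla_t=K_V$. By induction,
\[
\bar\nabla_t\omega_k=\cD^kV+\sum_{r=1}^{k-1}\cD^{k-1-r}K_V\omega_r .
\]
Insert this in $\int_M\langle\omega_k,\bar\nabla_t\omega_k\rangle=0$ and integrate by parts.
This gives the integral of \eqref{EL-ES}. Both sides of \eqref{EL-ES} are
$C^\infty(M)$-linear in $V$, so the identity holds pointwise.
\end{proof}

Equation \eqref{EL-ES} expresses the degree zero part of $\omega_{2k}$ as a polynomial in
$\omega_1,\ldots,\omega_{2k-2}$, with coefficients smooth in $(x,\varphi)$. This polynomial is
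linear in $(\omega_k,\ldots,\omega_{2k-2})$.

In charts, we identify a form with the list of its $\R^n$-valued coefficients. By the
Weitzenb\"ock formula, $\cD^2$ differs from the rough Laplacian on forms by an operator of
order zero, built from the curvature of $M$ and from $R(d\varphi(e_i),d\varphi(e_j))$. The
computation behind \eqref{rough} therefore gives
\begin{equation}\label{D-local}
\cD\omega=L_1(\omega,\partial\omega),\qquad
\cD^2\omega=\Delta\omega+\Gamma(\Delta\varphi,\omega)+L_2(\omega,\partial\omega),
\end{equation}
where $L_1$ and $L_2$ are linear maps depending smoothly on $(x,\varphi,\partial\varphi)$.

For $j\geq1$, let $Y_j$ be the list of the functions
\[
\partial^\mu\Delta^b\varphi\qquad\text{with}\quad|\mu|+b\leq j,\quad 0\leq b<j,
\]
where $\mu$ is a multi-index. Let $\cA_j$ be the class of expressions $f(x,Y_j)$, with $f$
smooth and independent of $\varphi$. These classes increase with $j$, and $\cA_1$ consists of
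the smooth functions of $(x,\varphi,\partial\varphi)$. We claim that
\begin{equation}\label{count}
\Delta^j\varphi,\ \partial_i\Delta^j\varphi\in\cA_{j+1},\qquad
\partial_i\cA_j\subset\cA_{j+1},\qquad\Delta\cA_j\subset\cA_{j+1}.
\end{equation}
The first assertion holds by definition. By the chain rule, the derivatives
$\partial_i f(x,Y_j)$ and $\Delta f(x,Y_j)$ involve only $x$, $Y_j$, $\partial Y_j$ and
$\Delta Y_j$. The entries of $\partial Y_j$ occur in $Y_{j+1}$. Those of $\Delta Y_j$ lie in
$\cA_{j+1}$ because
\[
\Delta\,\partial^\mu\Delta^b\varphi=\partial^\mu\Delta^{b+1}\varphi
+[\Delta,\partial^\mu]\Delta^b\varphi
\]
and the commutator has order at most $|\mu|+1$. This proves \eqref{count}.

\begin{proof}[Proof of Theorems~\ref{thm-ES-harmonic} and~\ref{thm-ES-main}]
We begin with Theorem~\ref{thm-ES-main}. Regard $\Delta^j\varphi$ as a $0$-form. Then
\begin{equation}\label{induction}
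\omega_{2j-1}\in\cA_j,\qquad\omega_{2j}-\Delta^j\varphi\in\cA_j\qquad(j\geq1).
\end{equation}
For $j=1$ this follows from $\omega_1=d\varphi$ and \eqref{tau}. If it holds for $j$, then
\eqref{count} shows that $\Delta\varphi$, $\omega_{2j}$, $\partial\omega_{2j}$ and
$\Delta\omega_{2j}-\Delta^{j+1}\varphi$ lie in $\cA_{j+1}$. Applying \eqref{D-local} to
$\omega_{2j}$ gives \eqref{induction} for $j+1$.

In particular $\omega_1,\ldots,\omega_{2k-2}$ and $\omega_{2k}-\Delta^k\varphi$ lie in
$\cA_k$. So, on ES-$k$-harmonic maps, \eqref{EL-ES} expresses $\Delta^k\varphi$ as an element
of $\cA_k$. Set
\[
\Phi=\big(\partial^\mu\Delta^b\varphi\big)_{|\mu|+b\leq k-1}
=\big(Y_{k-1},\Delta^{k-1}\varphi\big).
\]
By \eqref{count} and the previous sentence, $\Delta\Phi$ is a smooth function of $x$ and
$Y_k$. Every entry of $Y_k$ is an entry of $\Phi$ if $\mu=0$, and an entry of $\partial\Phi$
otherwise. Thus $\Phi$ satisfies a system of the form \eqref{system}, and the proof of
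Theorem~\ref{thm-main} applies unchanged.

For Theorem~\ref{thm-ES-harmonic} we fix $\varphi$, write $\tau=\tau(\varphi)$, and regard the
coefficients in \eqref{D-local} as functions of $x$. For $j\geq0$, let $\cL_j$ consist of the
linear combinations, with smooth coefficients, of the components of
$\partial^\mu\Delta^b\tau$ with $|\mu|+b\leq j$ and $0\leq b<j$. In particular $\cL_0=\{0\}$.
Property \eqref{count} holds, with the same proof, for $\cL_j$ and $\tau$ in place of $\cA_j$
and $\varphi$. The induction above, started from $\omega_2=-\tau$, now gives
\[
\omega_{2j+2}+\Delta^j\tau\in\cL_j,\qquad\omega_{2j+3}\in\cL_{j+1}\qquad(j\geq0).
\]
Hence $\omega_k,\ldots,\omega_{2k-2}$ lie in $\cL_{k-1}$. The right-hand side of \eqref{EL-ES}
is linear in these forms, so $\Delta^{k-1}\tau\in\cL_{k-1}$. It follows that
$w=(\partial^\mu\Delta^b\tau)_{|\mu|+b\leq k-2}$ satisfies $\Delta w\in\cL_{k-1}$. Every
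generator of $\cL_{k-1}$ is a component of $w$ or of $\partial w$, so \eqref{ineq} holds on
$B$. We conclude as in the proof of Theorem~\ref{thm-harmonic}.
\end{proof}

\end{document}
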